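# Surface law for the expansion velocity of strongly correlated fermions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The sudden expansion of a band insulator is a standard probe of transport in the Hubbard model. Green function simulations have suggested that its asymptotic velocity is linear in $N^{-1/2}$, for every coupling $U$ and dimension $D$. We prove that a different law holds at strong coupling. For $D\ge2$ and particle numbers $N_0\le N\le|U|^{2-\epsilon}$, the velocity is bounded above and below by constant multiples of $|U|^{-1}N^{-1/(2D)}$. For arbitrarily large $N$, the upper bound persists, up to a subballistic term, for times exponentially long in $|U|$. The results concern the exact Hubbard dynamics.

---

The release of fermions into an empty optical lattice gives direct access to correlated transport far from equilibrium [1,2]. In one dimension it has been studied with matrix product states [3,4] and the Bethe ansatz [5]. For $D=1,2,3$, Schlünzen, Hermanns, Bonitz and Verdozzi [6] solved the Kadanoff–Baym equations in $T$-matrix approximation for up to 114 particles. They found that the asymptotic expansion velocity is fitted by

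$$v^\infty_{\rm exp}=V_{\rm exp}(U;D)+\chi(U;D)\,N^{-1/2},\tag{1}$$

proposed that this scaling is universal, and used it to extrapolate to macroscopic clouds. The method was later benchmarked in one dimension [7] and greatly accelerated [8], but it carries no error bound. The available rigorous tools give maximal speeds for lattice particles [9] and conservation of the doublon number up to errors proportional to the volume [10]. We know of no derivation of the $N$ dependence for $D\ge2$.

In this Letter we derive that dependence at strong coupling. The squared velocity is proportional, within constant factors, to the surface-to-volume ratio of the initial cloud. The exponent is therefore $1/4$ in two dimensions and $1/6$ in three.

**Hubbard model and expansion velocity.** On $\mathbb Z^D$, with unit hopping, the Hamiltonian is $T+U\sum_xn_{x\uparrow}n_{x\downarrow}$, where

$$T=\sum_bT_b,\qquad T_b=-\sum_\sigma(c^\dagger_{x\sigma}c_{y\sigma}+{\rm h.c.}),\qquad b=\langle x,y\rangle .$$

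In the initial state $\psi_0$ the sites of a set $\Lambda$ are doubly occupied and all others are empty. We take $\Lambda$ to be a ball $|x|\le L$, as in Ref. [6], or a cube $|x|_\infty\le L$, with $L\ge1$. Then $N=2|\Lambda|$. The number $B$ of boundary bonds, which join $\Lambda$ to its complement, is of order $N^{1-1/D}$.

Let $s_x$ project onto single occupancy of $x$, and let $M=\sum_xs_x$ count these "singlons". The interaction equals $U(N-M)/2$. The map $c_{x\sigma}\to(-1)^xc_{x\sigma}$, where $(-1)^x$ is the sublattice sign, reverses $T$. Combined with complex conjugation, it shows that the densities do not depend on the sign of $U$ [1]. We may thus use

$$H=T+\tfrac u2M,\qquad u=|U|,\qquad\psi_t=e^{-iHt}\psi_0 .$$

Following Ref. [6], set $R^2(t)=N^{-1}\sum_x|x|^2\langle n_x\rangle_t$ and $d^2(t)=R^2(t)-R^2(0)$. Let $v^-$ and $v^+$ be the lower and upper limits of $R(t)/t$ as $t\to\infty$. Both equal $v^\infty_{\rm exp}=\lim\dot d(t)$ whenever this limit exists. The letters $c,C$ denote positive constants that depend only on $D$.

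**Results.**

*Theorem 1. Let $D\ge2$ and $0<\epsilon<2$. There are $N_0(D)$ and $u_0(D,\epsilon)$ such that, for $u\ge u_0$ and $N_0\le N\le u^{2-\epsilon}$,*

$$\frac cu\sqrt{\frac BN}\ \le\ v^-\ \le\ v^+\ \le\ \frac{32\sqrt D}{u}\sqrt{\frac BN}.\tag{2}$$

*The upper bound holds for all $D\ge1$ and all $N\le u^2/(128D^2)$.*

*Theorem 2. Let $D\ge1$ and $u\ge u_0(D)$. For every $N$ and all $0\le t\le e^{cu}$, with $\tau=t/u$,*

$$\langle M\rangle_t\le\frac{CB}{u^2},\qquad|d^2(t)|\le C\left(\tau+\tau^{4/3}+\tau^2N^{-1/D}\right).\tag{3}$$

Theorem 1 rules out Eq. (1) in its range. For large $u$, no choice of $V_{\rm exp}$ and $\chi$ reproduces $v^\pm$ there, even within a fixed factor. To see this, put $y=N^{-1/2}$ and take $y_3\ll y_2\ll y_1$. A positive affine function satisfies $v(y_2)\le v(y_3)+(y_2/y_1)v(y_1)$. A function comparable to $y^{1/D}/u$ with $D\ge2$ violates this inequality.

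Theorem 2 concerns macroscopic clouds. As $N\to\infty$, the ballistic term in (3) disappears, and the bound on $d(t)$ grows only as $t^{2/3}$. At $t=e^{cu}$, the $N$-independent part of $d(t)/t$ is exponentially small in $u$.

**Upper bound on the velocity.** Every hop starts or ends with a singlon on the bond, so the singlon fraction controls the velocity. (Energy plays a similar role in Ref. [11].) Put $s_b=s_x+s_y$, $n_b=n_x+n_y$ and $m_b=\min(n_b,4-n_b)$. For $O=T_b$, and for the current $O=j_b=i[T_b,n_y]$,

$$|\langle O\rangle|\le2\sqrt{\langle s_b\rangle\langle m_b\rangle}.\tag{4}$$

Indeed, $O$ conserves $n_b$ and vanishes for $n_b=0,4$. For $n_b=1,3$ it has norm 1, and $s_b=m_b=1$. For $n_b=2$ it has norm 2 and only connects $s_b=0$ with $s_b=2$. Thus (4) holds in each sector, and the Cauchy–Schwarz inequality combines the sectors. Summing over bonds gives, for any $N$-particle vector $\xi$,

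$$|\langle\xi,T\xi\rangle|\le4D\sqrt N\,\|M^{1/2}\xi\|\,\|\xi\|.\tag{5}$$

Next, $N\partial_tR^2=\sum_b(|y|^2-|x|^2)\langle j_b\rangle$, and $\sum_b(|y|^2-|x|^2)^2\langle n_b\rangle=8N(R^2+D/4)$. Hence (4) gives

$$\left|\partial_t\sqrt{R^2+D/4}\right|\le4\sqrt{D\langle M\rangle_t/N}.\tag{6}$$

The conserved moments of the energy are $\langle H\rangle=0$ and $\langle H^2\rangle=2B$. The first, together with (5), gives $\langle M\rangle_t\le64D^2N/u^2$. Therefore $v^+\le32D^{3/2}/u$ for all $N$ and $u>0$.

The second moment replaces the volume by the surface. Let $\Pi$ project onto $M=0$, and put $\xi=(1-\Pi)\psi_t$. Since $M$ is even, $\|\xi\|^2\le\langle M\rangle_t/2$. Since $\Pi H\Pi=0$ and $\langle H\rangle=0$, we have $\langle\xi,H\xi\rangle=2\,{\rm Re}\langle H\psi_t,\xi\rangle$. With (5),

$$\left(\tfrac u2-D\sqrt{8N}\right)\langle M\rangle_t\le\langle\xi,H\xi\rangle\le2\sqrt{B\langle M\rangle_t}.\tag{7}$$

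For $N\le u^2/(128D^2)$ this gives $\langle M\rangle_t\le64B/u^2$ at all times. Equation (6) now proves the upper bound in (2).

**Large clouds and emission from the surface.** We outline the remaining two arguments here. Their complete proofs are in the Supplementary Material.

Empty and doubly occupied sites are the two states of an $\eta$ pseudospin [12], and $\psi_0$ is a ferromagnetic domain [4]. For Theorem 2 we carry out a prethermal expansion [10] in which every local term annihilates the local ferromagnetic multiplet. Its error is then proportional to the number of excited bonds, which is of order $B$.

The lower bound in (2) requires a finite number of fermions per unit surface to escape forever, although for $D\ge2$ there is no exact solution. We isolate one scattering channel, in which a broken pair leaves in two different directions at nearly maximal speed. Its amplitude is analytic in the momentum. At large imaginary momentum it reduces to an expectation for a directed random walk, which we compute and find to be nonzero. The amplitude therefore cannot vanish at all real momenta. The rest of the cloud is too slow to catch the emitted pair.

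*In summary*, the strong-coupling expansion velocity of a band insulator scales as $|U|^{-1}N^{-1/(2D)}$ over a range of $N$ that grows without bound with $|U|$. The exponent $1/2$ in Eq. (1) is thus not universal. We have not evaluated $u_0$, $N_0$ or $c$, so we make no claim about the accuracy of the fits of Ref. [6] at $U\le8$, or about the core velocity. For $t\to\infty$ at fixed $U$ with $N\gg U^2$, we have proved only $v^+\le32D^{3/2}/|U|$.

---

# Supplementary Material

Sections I and II prove Theorem 2. Sections III–V prove the lower bound in Theorem 1. We write $\eta_x^\dagger=(-1)^xc^\dagger_{x\uparrow}c^\dagger_{x\downarrow}$ and $T=T_0+T_++T_-$, where $T_0$ conserves $M$ and $T_\pm$ change it by $\pm2$.

## I. Construction of the effective Hamiltonian

We use the iteration of Refs. [10,13] and keep track of one additional property.

**Admissible operators.** On a bond $b=\langle x,y\rangle$, let $1-q_b$ project onto the triplet $|0\rangle$, $(\eta_x^\dagger+\eta_y^\dagger)|0\rangle$, $\eta_x^\dagger\eta_y^\dagger|0\rangle$. Let $p_b$ project onto $(\eta_x^\dagger-\eta_y^\dagger)|0\rangle$, and put $\mathcal Q=\sum_bq_b$. For a finite connected set $X$ with $|X|\ge2$, let $1-Q_X$ project onto the common kernel of the $q_b$ with $b\subset X$. Then

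$$Q_X\le\sum_{x\in X}n_x,\qquad Q_X\le|X|^4\sum_{b\subset X}q_b.\tag{S1}$$

The first inequality holds because $Q_X$ annihilates the vacuum of $X$. Both sides of the second commute with all $s_x$, and it is trivial if $X$ contains a singlon. Otherwise $1-2q_b$ exchanges two pseudospins, and $1-Q_X$ is the average over all permutations of $X$. Sorting along a spanning tree writes each permutation as at most $|X|^2/2$ bond exchanges. Hence $\|Q_X\xi\|\le|X|^2\max_b\|q_b\xi\|$, which proves (S1). Related decompositions appear in Ref. [14].

Call $O=\sum_XO_X$ *admissible* if each $O_X$ acts on $X$, conserves particle number and equals $Q_XO_XQ_X$. The operators $T_0$, $T_\pm$ and $\mathcal Q$ are admissible. Admissibility is preserved by commutators, because $Q_X\le Q_{X'}$ for $X\subset X'$, and by conjugation with $e^{i\theta M}$.

Put $\|O\|_\alpha=\sup_x\sum_{X\ni x}e^{\alpha|X|}\|O_X\|$. By (S1), on the $N$-particle space,

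$$\|O\|\le N\|O\|_0,\qquad|\langle O\rangle|\le\sum_X\|O_X\|\langle Q_X\rangle\le C\|O\|_1\langle\mathcal Q\rangle.\tag{S2}$$

Summing over overlapping supports gives $\|[O,O']\|_{\alpha-\lambda}\le4(e\lambda)^{-1}\|O\|_\alpha\|O'\|_\alpha$. Applying this $m$ times with $\lambda/m$ gives

$$\|{\rm ad}_O^mO'\|_{\alpha-\lambda}/m!\le(4\|O\|_\alpha/\lambda)^m\|O'\|_\alpha .$$

**Iteration.** Let $H_n=\frac u2M+K_n+V_n$, with $K_0=T_0$ and $V_0=T_++T_-$. The anti-Hermitian operator

$$S_n=\frac i{\pi u}\int_0^{2\pi}(\theta-\pi)\,e^{i\theta M}V_ne^{-i\theta M}d\theta$$

satisfies $[S_n,\frac u2M]=-V_n$ and $\|S_n\|_\alpha\le\pi\|V_n\|_\alpha/u$. Thus $H_{n+1}=e^{S_n}H_ne^{-S_n}=\frac u2M+K_n+\Delta_n$, where

$$\Delta_n=\sum_{m\ge1}\frac{{\rm ad}_{S_n}^m}{m!}\Big(K_n+\frac m{m+1}V_n\Big),\qquad\|\Delta_n\|_{\alpha-\lambda}\le\frac{8\pi\|V_n\|_\alpha}{\lambda u}\big(\|K_n\|_\alpha+\|V_n\|_\alpha\big),$$

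provided $8\pi\|V_n\|_\alpha\le\lambda u$. We add the $M$-conserving part of $\Delta_n$ to $K_n$ and call the rest $V_{n+1}$.

Start at $\alpha=6$ and take two steps with $\lambda=1$. These give $V_1=O(u^{-1})$ and $V_2=O(u^{-2})$. Then take $\lfloor u/C_1\rfloor$ steps with $\lambda=C_1/u$, where $C_1$ is large enough for each step to halve the norm of $V_n$. With $Y=\cdots e^{S_1}e^{S_0}$ we obtain

$$YHY^\dagger=\tfrac u2M+K+V,\qquad K=T_0+\tfrac1u[T_+,T_-]+O(u^{-2}),\qquad\|V\|_3\le e^{-2cu}.\tag{S3}$$

Here $[K,M]=0$, $S_0=(T_+-T_-)/u$ and $\sum_{n\ge1}\|S_n\|_3\le Cu^{-2}$. The operators $K$, $V$, $S_n$ and the remainder in $K$ are admissible, and the remainder is measured in $\|\cdot\|_3$.

The second-order term is that of Ref. [15]. It contains $-T_{b,-}T_{b,+}=-4p_b$. Every other product in it vanishes, as does its adjoint, unless its support contains a singlon. Therefore

$$[T_+,T_-]=-4\sum_bp_b+K',\qquad\pm K'\le CM,\qquad[K',M]=0.\tag{S4}$$

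## II. Expansion of clouds of arbitrary size

**Number of singlons.** Put $\mathcal E=u[(2D+1)M-K]$. We have $\pm T_0\le2DM$ and $0\le\mathcal Q-\sum_bp_b\le2DM$. Together with (S2)–(S4), this gives for large $u$

$$\mathcal Q\le\mathcal E\le CuM+5\mathcal Q .$$

Along the flow $\xi\to e^{\lambda S_n}\xi$,

$$|\partial_\lambda\langle\mathcal Q\rangle|\le C\|S_n\|_3\langle\mathcal Q\rangle,\qquad|\partial_\lambda\langle M\rangle|\le C\|S_n\|_3\sqrt{\langle\mathcal Q\rangle\langle M\rangle}.$$

The first bound is (S2) for $[\mathcal Q,S_n]$. For the second, bound the term of $[M,S_n]$ on $X$ by $2\|S_{n,X}\|\|Q_X\xi\|\|M_X\xi\|$, where $M_X=\sum_{x\in X}s_x$. Then use $M_X^2\le|X|M_X$, Cauchy–Schwarz and (S2). Consequently $Y$ and $Y^\dagger$ change $\langle\mathcal Q\rangle$ by a bounded factor, and change $\langle M\rangle^{1/2}$ by at most $C\langle\mathcal Q\rangle^{1/2}/u$.

In $\psi_0$ we have $\langle\mathcal Q\rangle=B/2$ and $M=0$. In $Y\psi_0$, therefore, $\langle M\rangle\le CB/u^2$ and $\langle\mathcal E\rangle\le CB$. Both $M$ and $\mathcal E$ commute with $\frac u2M+K$. So in the state $Y\psi_t$, (S2) gives

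$$|\partial_t\langle\mathcal E\rangle|+|\partial_t\langle M\rangle|\le Cue^{-2cu}\langle\mathcal Q\rangle\le Cue^{-2cu}\langle\mathcal E\rangle .$$

By Gronwall's inequality both bounds persist for $t\le e^{cu}$. Applying $Y^\dagger$ proves the first part of (3).

**Cloud diameter.** Let $\rho_x$ be the graph distance from $x$ to the nearest endpoint of a boundary bond. Put $\mu_x=2-n_x$ in $\Lambda$ and $\mu_x=n_x$ outside. On all bonds except boundary bonds, $m_b\le\mu_x+\mu_y$.

Let $I=B+\sum_x\rho_x^2\langle\mu_x\rangle$. Boundary bonds do not contribute to $\dot I$, and (4) gives $|\dot I|\le C\sqrt{I\langle M\rangle}$. Thus $I\le CB(1+\tau)^2$.

Half of $\sum_x\mu_x$ lies in $\Lambda$, and at most $CB\ell$ sites of $\Lambda$ have $\rho_x<\ell$. Taking $\ell=(1+\tau)^{2/3}$, we obtain

$$\sum_x\langle\mu_x\rangle\le CB\ell+2I/\ell^2\le CB(1+\tau)^{2/3}.$$

Since $|x|\le C(L+\rho_x)$, another application of (4) yields

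$$N|\partial_tR^2|\le C\langle M\rangle^{1/2}\Big[L^2\Big(B+\sum_x\langle\mu_x\rangle\Big)+I\Big]^{1/2}\le\frac{CB}u\big[L(1+\tau)^{1/3}+1+\tau\big].$$

Integrating and using $BL\le CN$ completes the proof of Theorem 2. ∎

## III. Computation of the emission amplitude for a flat wall

From now on $D\ge2$. We write $O(t^{-\infty})$ for decay faster than every power of $t$.

For a set $A$ of doublons put $|A\rangle=\prod_{w\in A}\eta_w^\dagger|0\rangle$. For distinct $x,y\notin A$ put $|A;x,y\rangle=c^\dagger_{x\uparrow}c^\dagger_{y\downarrow}|A\rangle$. In this basis $T_0$ exchanges a singlon with an adjacent empty site or doublon. Owing to the sign in $\eta^\dagger$, the amplitude is $-1$ in both cases. Also,

$$\phi:=H\psi_0=-\sum_{\langle w,w'\rangle:\ w\in\Lambda,\ w'\notin\Lambda}(-1)^w\big(|\Lambda\setminus w;w',w\rangle+|\Lambda\setminus w;w,w'\rangle\big).$$

In this section $\Lambda$ is the half-space $x_1\le0$. We consider wave functions that are multiplied by $(-1)^w$ under translations $w$ along the wall. Norms and scalar products count one configuration per orbit, so $\phi$ has two nonzero entries. Put $\phi_t=e^{-iT_0t}\phi$ and

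$$\mathbf r=(x_1,x_2,\dots,x_D,\,y_1,-y_2,\dots,-y_D),\qquad Z=\sum_{j=1}^{2D}r_j .$$

The function $Z$ is invariant under these translations. We have $T_0=-\sum_j(F_j+F_j^\dagger)$, where $F_j$ is the move that raises $r_j$ by one, and gives zero if the other singlon blocks it. Both $F_j$ and $F_j^\dagger$ are contractions in $\ell^1$ and $\ell^2$.

Let $\delta=1/(4D)$. Let $g\ge0$ be smooth, supported in $(-\delta,\delta)$, with $\int g=1$. For $\zeta=p-i\kappa$ with $|p|<\delta$ and $\kappa\ge0$, define

$$f_t(x,y)=\prod_{j=1}^{2D}a_t(r_j),\qquad a_t(n)=i^n\int g(k)\,e^{i(k+\zeta)n-2it\sin(k+\zeta)}dk .$$

This solves the free two-particle Schrödinger equation.

Let $\mathcal S$ be the set of configurations $(\Lambda\setminus0;x,y)$ with $x_1,y_1\ge1$. These have a dent in the wall at the origin and both singlons outside. Let $X_t$ equal $f_t$ on $\mathcal S$ and vanish on all other orbits. Put $G_t(\zeta)=\langle\phi_t,X_t\rangle$. This is entire in $\zeta$, since $\phi_t$ decays faster than exponentially in the number of hops.

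*Lemma. The limit $G(\zeta)=\lim_{t\to\infty}G_t(\zeta)$ exists. For a suitable $g$ it is nonzero at some real $\zeta=p\in(-\delta,\delta)$.*

The idea of using analyticity to show that a scattering amplitude is nonzero comes from one-body spectral theory [16].

*Proof. Step 1: analyticity.* We have $\dot G_t=\langle\phi_t,(\partial_t+iT_0)X_t\rangle$. As $f_t$ solves the free equation, only its values on the contact set

$$\mathcal B=\{x_1\le1\}\cup\{y_1\le1\}\cup\{x=y\}$$

contribute. Each multiplies a value of $\overline{\phi_t}$ with singlon positions one step away, and each value of either function occurs a bounded number of times.

On those configurations $Z\le Z'+2$, where $Z'$ is $Z-x_1$, $Z-y_1$ or $Z-(x_2-y_2)$, respectively. Each $Z'$ is translation invariant and contains at most $2D-1$ of the $r_j$. For these $j$, conjugation with $e^{\kappa Z'}$ [17] turns $F_j+F_j^\dagger$ into $e^\kappa F_j+e^{-\kappa}F_j^\dagger$. Its anti-Hermitian part has norm at most $2\sinh\kappa$, and its $\ell^1$ norm is at most $2\cosh\kappa$. Hence

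$$\|e^{\kappa Z'}\phi_t\|_2\le2e^{\kappa+(4D-2)t\sinh\kappa},\qquad\|e^{\kappa Z'}\phi_t\|_1\le2e^{\kappa+(4D-2)t\cosh\kappa+2t}.\tag{S5}$$

By Parseval's identity, $\|e^{-\kappa n}a_t\|_2\le C_g\,e^{-2t\cos2\delta\,\sinh\kappa}$. For $n\le1\le t$, the phase derivative $n-2t\cos(k+\zeta)$ has modulus at least $c(|n|+t)$. Repeated integration by parts then gains any power of $(|n|+t)^{-1}$, uniformly for bounded $\kappa$.

On $\mathcal B$ some $r_j$ is at most 1; for $x=y$ this follows from $r_2+r_{D+2}=0$. Therefore

$$|\dot G_t|\le O(t^{-\infty})\exp\big[(4D-2-4D\cos2\delta)\,t\sinh\kappa\big]=O(t^{-\infty}).$$

So $G$ exists, is analytic for $\kappa>0$, and is continuous up to $\kappa=0$. If it vanished on the real interval, Schwarz reflection would give $G\equiv0$. It remains to find $\kappa$ and $g$ with $G(-i\kappa)\ne0$.

*Step 2: large imaginary momentum.* At $\zeta=-i\kappa$ we have $|f_t|\le e^{\kappa Z-4Dt\cos\delta\,\sinh\kappa}$ for every $g$. For large $\kappa$, the $\ell^1$ bound in (S5) gives $|\dot G_t|\le Ce^{C\kappa}\exp(-te^\kappa/2)$. Thus $G-G_1\to0$ as $\kappa\to\infty$, uniformly in $g$.

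At fixed $\kappa$, let $g$ concentrate at zero. By dominated convergence, $G_1(-i\kappa)\to ie^\kappa\sum_{\mathcal S}\pi_1$, where

$$\pi_t=e^{-4Dt\sinh\kappa}(ie^\kappa)^{Z-1}\,\overline{\phi_t}.$$

Since $Z=1$ on the support of $\phi$, we have $\pi_0=\phi$. Furthermore,

$$\dot\pi_t=e^\kappa\sum_j(F_j-1)\pi_t-e^{-\kappa}\sum_j(F_j^\dagger-1)\pi_t .$$

The first term generates a contraction in $\ell^1$. It describes a random walk that attempts each of the $2D$ forward moves at rate $e^\kappa$ and is killed when a move is blocked. The second term changes $\pi_1$ by $O(e^{-\kappa})$ in $\ell^1$.

The walk starts with singlons at $0$ and $e_1$. The lower one moves sideways, exchanging places with doublons, until its first upward step leaves a dent at some site $w$. The two spin orderings contribute equally. So, as $\kappa\to\infty$,

$$\sum_{\mathcal S}\pi_1\to-2\gamma,\qquad\gamma=\mathbb E\big[(-1)^w\,\mathbf 1_{\text{never blocked}}\big].$$

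If blocking is ignored, $\mathbb E(-1)^w=\sum_{n\ge0}(-1)^n(1-1/D)^n/D=1/(2D-1)$.

The differences $x_j-y_j$ for $j\ge2$ can only increase. Blocking is therefore possible only before any sideways step, and blocked paths contribute the sign $+1$ to the preceding expectation. Until a sideways step occurs, each move raises or lowers the vertical separation with probability $1/(2D)$ each. The blocking probability thus solves $q=(1+q^2)/(2D)$, so $q=1/(D+\sqrt{D^2-1})$. Hence

$$\gamma=\frac1{2D-1}-\frac1{D+\sqrt{D^2-1}}>0\qquad(D\ge2).$$

Choosing first $\kappa$ large and then $g$ narrow gives $G(-i\kappa)\ne0$. ∎

Fix this $g$ and a real $p$ with $G(p)\ne0$. The group velocities of $a_t$ lie in $[1.9,2]$. Integration by parts gives

$$\sum_{\mathbf r\notin\Gamma_t}|f_t|=O(t^{-\infty}),\qquad\Gamma_t=\{\mathbf r:\ 3t/2\le r_j\le3t\ \text{for all }j\}.\tag{S6}$$

## IV. Emission from a finite cluster

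Now $\Lambda$ is again the ball or cube, and $\phi_t=e^{-iT_0t}\phi$ has norm $\sqrt{2B}$. Write $x=(x_1,x_\perp)$. For an integer $\ell$, let $W$ be the set of sites $w\in\Lambda$ such that:

1. $\Lambda-w$ agrees with the half-space $x_1\le0$ on the box $|x|_\infty\le\ell$;
2. $\Lambda-w\subset\{x_1\le1+|x_\perp|_\infty/10\}$.

For $N\ge N_0(\ell)$,

$$|W|\ge c\,\ell^{-D^2}B.\tag{S7}$$

For the cube, take the sites of the top face away from its edges.

For the ball, consider the top sites of the columns $|w_\perp|_\infty\le\theta L$. Their height is $\lfloor(L^2-|w_\perp|^2)^{1/2}\rfloor$. Concavity gives property 2 for small $\theta$. Along each lattice line in $|w_\perp|_\infty\le2\theta L$, the height jumps at most $C\theta^2L+2$ times. Each jump spoils property 1 for at most $C\ell^{D-1}$ columns. The spoiled fraction is therefore at most $C\ell^{D-1}(\theta+1/(\theta L))$. Taking $\theta=c\ell^{1-D}$ proves (S7).

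For $t>10$, $w\in W$ and $\mathbf r\in\Gamma_t$, property 2 shows that $w+x$ and $w+y$ are at distance greater than $t$ from $\Lambda$. Here and below distances are in the maximum norm. Define

$$X_t^\Lambda=\sum_{w\in W}(-1)^w\sum_{x,y}f_t(x,y)\,|\Lambda\setminus w;\,w+x,\,w+y\rangle,$$

where $x\ne y$ and $w+x,w+y\notin\Lambda$. Let $\tilde X_t$ be the part with $\mathbf r\in\Gamma_t$.

Different dents give orthogonal states, so $\|\tilde X_t\|\le C\sqrt{|W|}$. The residual $(\partial_t+iT_0)X_t^\Lambda$ involves $f_t$ only where $x=y$, or where a singlon is in or adjacent to $\Lambda$. These points lie outside $\Gamma_t$. Thus the residual and $X_t^\Lambda-\tilde X_t$ both have norm $\sqrt{|W|}\,O(t^{-\infty})$. Integrating in time, as in Cook's method [18], gives for $t\ge s>10$

$$|\langle\phi_t,\tilde X_t\rangle-\langle\phi_s,\tilde X_s\rangle|\le\sqrt{B|W|}\;O(s^{-\infty}).\tag{S8}$$

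Take a large integer $s$ and $\ell=s^2$. Expand $\phi_s=\sum_n(-isT_0)^n\phi/n!$ at a configuration occurring in $\tilde X_s$. By property 1, the terms with $n\le\ell/2$ equal those of the flat wall, multiplied by $(-1)^w$. In both geometries the other terms add up to at most $\sum_{n>\ell/2}(4Ds)^n/n!=O(s^{-\infty})$. Hence $\langle\phi_s,\tilde X_s\rangle/|W|\to G(p)$ as $s\to\infty$, uniformly in $\Lambda$.

By (S7), the right side of (S8) is $|W|\,O(s^{-\infty})$. We may therefore fix $s$, and with it $N_0$, depending only on $D$, such that

$$|\langle\phi_t,\tilde X_t\rangle|\ge cB,\qquad\|\tilde X_t\|\le C\sqrt B\qquad(t\ge s,\ N\ge N_0).\tag{S9}$$

## V. Extension to finite coupling and infinite time

Put $\nu=\sqrt N/u\le u^{-\epsilon/2}$ and $t_1=u^{\epsilon/8}$, so that $t_1^2\nu\to0$. The symbol $o(\cdot)$ refers to $u\to\infty$, uniformly in $N\le u^{2-\epsilon}$.

**Comparison up to time $t_1$.** Let $\mathcal N$ count the sites whose occupation differs from that in $\psi_0$. Let $\xi$ be a unit vector with at most $N$ particles, with $\mathcal N\le2$ and with a definite value of $M$. We claim that

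$$\big\|e^{-iHt}\xi-e^{it(2B/u-uM/2)}e^{-iT_0t}\xi\big\|\le C(1+t)^2\nu.\tag{S10}$$

By (5), applied on the subspace $M\le4$, the operators $T$ and $T_\pm$ have norm at most $C\sqrt N$ on vectors with $M\le2$. With (S2), this shows that $Y^{\pm1}-1$ is $O(\nu)$ on such vectors. By (S2)–(S4),

$$YHY^\dagger=\tfrac u2M+T_0-\tfrac{2B}u+\tfrac1u(K'-4J)+O(\nu^2),\qquad J=\sum_bp_b-\tfrac B2,$$

in operator norm, and $K'$ is bounded by $C$ for $M\le2$.

On a configuration with $\mathcal N=n$, the diagonal entry of $J$ is $O(n)$. Its off-diagonal entries have modulus $1/2$ and exchange a doublon with an adjacent empty site. At most $2Dn$ exchanges touch a changed site. There are at most $B$ others, and the reverse of each of those touches a changed site. The Schur test, applied to the two classes separately, bounds $J$ on this sector by $C(n+1)\sqrt B$. Since $J$ changes $\mathcal N$ by at most two, $\|J\xi'\|\le C\sqrt B\,\|(\mathcal N+1)\xi'\|$ for every $\xi'$.

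Finally, $[\mathcal N,T_0]$ is bounded by $C$ for $M\le2$, so $\|\mathcal Ne^{-iT_0t}\xi\|\le2+Ct$. Duhamel's formula and $B\le DN$ give (S10).

**Motion of the remaining cloud.** Work with $N-2$ particles. Let $P$ be the spectral projection of $H$ onto $(-u/4,u/4)$. Put $\omega=\sum_xe^{{\rm dist}(x,\Lambda)}n_x$. We first truncate the distance so that $\omega$ is bounded; the estimates do not depend on the truncation.

Write $\omega H\omega^{-1}=H+E$. A hop from $x$ changes $\omega$ by at most $Ce^{{\rm dist}(x,\Lambda)}$, and by at most a factor $e$. The absolute row and column sums of $E$ are therefore bounded. Thus $\|E\|\le C$, independently of $N$. Also $\Pi E\Pi=0$.

By (5), $(1-\Pi)H(1-\Pi)$ is at least $u/2$ on the range of $1-\Pi$. It differs from $H$ and from $H+E$ by $O(\sqrt N)$ in norm. Integrating the resolvents over $|z|=u/4$ gives

$$\|P-\Pi\|+\|\omega P\omega^{-1}-\Pi\|\le C\nu.\tag{S11}$$

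Let $\beta$ have all its particles in $\Lambda$, and put $\xi_t=\omega e^{-iHt}P\beta$. By (S11), $\|(1-\Pi)\xi_t\|\le C\nu\|\xi_t\|$ and $\|\xi_0\|\le2N\|\beta\|$. Because $\Pi E\Pi=0$,

$$\partial_t\|\xi_t\|^2=2\,{\rm Im}\langle\xi_t,E\xi_t\rangle\le C\nu\|\xi_t\|^2 .$$

Let $\varrho$ be the largest distance of a particle from $\Lambda$. Since $\omega\ge e^\varrho$ once the truncation is removed, for large $u$ and all $t\ge0$

$$\|\mathbf 1_{\varrho>t}\,e^{-iHt}P\beta\|\le2Ne^{-t/2}\|\beta\|.\tag{S12}$$

**Outgoing state.** Define

$$\Xi_t=e^{-iut}\sum_{x,y}c^\dagger_{x\uparrow}c^\dagger_{y\downarrow}\,e^{-iHt}P\beta_t(x,y),\qquad\beta_t(x,y)=\sum_{w\in W}(-1)^wf_t(x-w,y-w)\,|\Lambda\setminus w\rangle .$$

Since $f_t$ solves the free equation, commuting $H$ through the creation operators gives

$$(i\partial_t-H)\Xi_t=ue^{-iut}\sum_{x,y}c^\dagger_{x\uparrow}c^\dagger_{y\downarrow}(\delta_{xy}+n_{x\downarrow}+n_{y\uparrow})\,e^{-iHt}P\beta_t(x,y).$$

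Use (S6) for the terms outside $\Gamma_t$ and (S12) for those inside. As $|W|\le N\le u^2$, the norm is at most $u^5O(t^{-\infty})$. Its integral over $[t_1,\infty)$ is $o(1)$.

At $t=t_1$, the same two estimates allow us to restrict $f_t$ to $\Gamma_t$ and to project the remaining cloud onto $\varrho\le t_1$, with error $o(1)$. After this, the terms with different $(x,y)$ are orthogonal, and the creation operators preserve their norms.

We have $T_0\beta_t=0$ and $\Pi\beta_t=\beta_t$. By (S10) and (S11), $e^{-iHt_1}P\beta_{t_1}(x,y)$ equals $\beta_{t_1}(x,y)$ times a common phase, with relative error $o(1)$. Hence $\Xi_{t_1}$ equals $\tilde X_{t_1}$ up to a phase and an error $o(\sqrt B)$. Likewise, by (S10), $e^{-iHt_1}\phi$ equals $\phi_{t_1}$ up to a phase and an error $o(\sqrt B)$.

Combining these facts with (S9) and the integrated residual, we get for large $u$

$$|\langle e^{-iHt}\phi,\Xi_t\rangle|\ge cB,\qquad\|\Xi_t\|\le C\sqrt B\qquad\text{for all }t\ge t_1.\tag{S13}$$

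**Lower bound on the velocity.** Fix $u$ and $N$, and let $\Theta_t=\min(1,\varrho/t)$. By (S6), $(1-\Theta_t)\Xi_t\to0$ as $t\to\infty$. So (S13) implies

$$\liminf_{t\to\infty}\|\Theta_te^{-iHt}\phi\|\ge c\sqrt B .$$

To pass from $\phi=H\psi_0$ to $\psi_0$, let $h(z)=\max(-2u,\min(z,2u))$. Since $(H-u)\phi=T\phi$,

$$\|\phi-h(H)\psi_0\|\le\|\mathbf 1_{|H|>2u}\,\phi\|\le\|T\phi\|/u\le C\nu\sqrt B=o(\sqrt B).$$

Moreover, $\|[H,\Theta_t]\|\le2DN/t$. As $H$ is bounded, approximating $h$ uniformly by polynomials shows that $\|[h(H),\Theta_t]\|\to0$ as $t\to\infty$. Therefore, with a smaller constant $c$,

$$2u\liminf_{t\to\infty}\|\Theta_t\psi_t\|\ge\liminf_{t\to\infty}\|\Theta_th(H)\psi_t\|\ge c\sqrt B .$$

Since $0\in\Lambda$, we have $NR^2(t)\ge\langle\varrho^2\rangle_t\ge t^2\|\Theta_t\psi_t\|^2$. This gives $v^-\ge(c/u)\sqrt{B/N}$ and completes the proof of Theorem 1. ∎
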